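\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Quantum Simulation and Quantum Computation with Molecules in Thermal Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polar molecules held in optical tweezers realise dipolar spin models and entangling gates, but thermal motion changes their couplings from pair to pair and from run to run. Existing geometric methods remove the leading order of this error, for one pair or for nearest neighbours. We show how to remove it to any order, along all three trap axes, for every pair in an array at once. Turning the array together with its bias field does this with no loss of interaction strength. Modulating the trap depth and reversing the interaction does it without moving the traps, at a time cost that we determine exactly. Methods confined to the focal plane at fixed depth must instead slow the dynamics by a factor growing as $K^3$ to reach order $K$. With the motion fully quantised, we prove that local observables follow the spin model of motionless molecules, with an error bound independent of the size of a chain or planar array. For two molecules, three orientations make the motional infidelity of an iSWAP gate scale as the sixth power of the temperature.
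\end{abstract}

\maketitle

\section{Introduction}

Dipole-dipole interactions (DDI) between trapped molecules are now used both to entangle pairs~\cite{Holland,Bao,Picard,Ruttley} and to study many-body spin dynamics~\cite{LuArray}. The review by Cornish, Tarbutt and Hazzard~\cite{Review} describes both applications through an XXZ model of molecules at fixed positions. Real molecules move in their traps, and each motional state gives a different coupling. Ref.~\cite{Review} identifies this motional dephasing as the limit on the first entanglement experiments, and looks to ground-state cooling to remove it.

Geometry offers an alternative to cooling. Building on Ref.~\cite{Ni}, You et al.~\cite{You} analysed a magic angle at which the leading sensitivity to axial motion vanishes. They also proposed a four-step ``geometric echo'' that cancels this term for nearest neighbours in a square array, and named higher orders and further neighbours as goals. Yu et al.~\cite{Yu} combined a three-dimensional magic geometry, which reduces the leading sensitivity of one pair along all three axes, with an echo for transverse trap offsets. They measured a Bell state fidelity of 0.976.

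Other approaches leave the couplings uncorrected. Composite and shaped pulses make an individual gate tolerant of an uncertain coupling~\cite{Jones,Ivanov,Hughes,Bergonzoni,LuShi}, but do not protect the simultaneous couplings of an analogue simulator. Steckmann et al.~\cite{Steckmann} amplify shot-to-shot fluctuations and extrapolate measured averages to zero noise. This corrects the data rather than the quantum state.

In this paper we correct the couplings themselves, to any order and for all pairs. We give two methods, show that no echo confined to the focal plane at fixed depth can match their scaling, and bound the error in the resulting many-body dynamics. We then apply the methods to a two-qubit gate. All the results are analytical.

Both methods have antecedents. The first combines Newton's shell theorem with the magic-angle and icosahedral averaging used in nuclear magnetic resonance~\cite{Andrew,Samoson}. There the sample turns relative to the field in order to remove an interaction. Here the field turns with the array, so the interaction survives and only its motional corrections are removed. The second is Richardson extrapolation, familiar from error mitigation~\cite{Temme,Steckmann}, carried out coherently within a single run.

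\section{Theoretical considerations}

We set $\hbar=1$. Molecules at fixed positions $\vec r_i$, with minimum spacing $a$, are described by
\begin{align}
H_0&=\sum_{i<j}V(\vec r_{ij})\,h_{ij},\label{eq:H0}\\
V(\vec r)&=C_3\frac{1-3(\vec n\cdot\hat r)^2}{r^3}=-C_3(\vec n\cdot\nabla)^2\frac1r .
\end{align}
Here $\vec n$ is the direction of the bias field and $C_3>0$. The operator $h_{ij}$ contains the spin-exchange and Ising terms, scaled so that $\|h_{ij}\|\le1$. We write $J_{ij}=C_3/r_{ij}^3$.

Let $\vec x_i$ be the displacement of molecule $i$ from its trap centre, and let $\vec y=\vec x_i-\vec x_j$. Components are taken along the trap axes, with $z$ along the tweezer beam. The small parameter is $\eta=\sigma/a$, where $\sigma$ is the largest rms component of $\vec y$. For $y<r$,
\begin{equation}
V(\vec r+\vec y)=\sum_{l\ge0}V_l(\vec y),\quad
|V_l|\le(l+1)(l+2)\frac{C_3\,y^l}{r^{l+3}},\label{eq:expand}
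\end{equation}
where $V_l$ is a homogeneous polynomial of degree $l$. Each $V_l$ is harmonic because $\nabla^2V=0$. To obtain the bound, note that the $k$th derivative of $1/r$ along a unit vector is $k!/r^{k+1}$ times a Legendre polynomial of modulus at most one. Mixed derivatives obey the same bound, since a symmetric multilinear form on Euclidean space attains its norm on equal arguments~\cite{Banach}.

The trap frequencies usually far exceed the couplings. Each molecule then keeps its motional state during a run, and the coupling is the average $\langle V(\vec r+\vec y)\rangle$ in that state~\cite{You,LuArray}. We use this standard description until Sec.~\ref{sec:dynamics}. In a harmonic trap the distribution of $\vec y$ is symmetric under reflection of each axis. Only \emph{even monomials}, those even in every component of $\vec y$, then contribute. The first of them changes the coupling at order $\eta^2$.

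We consider three global controls, repeated with period $\tau$.

The first is a rotation $\mathcal R(t)$. The traps are placed at $\mathcal R^{-1}\vec r_i$ and the field along $\mathcal R^{-1}\vec n$, while the trap axes stay fixed. The coupling becomes $V(\vec r_{ij}+\mathcal R\vec y)$.

The second is the trap depth, which is multiplied by $b(t)^{-4}$ with $b\ge1$. The trap frequencies scale as $b^{-2}$, so an adiabatic change replaces $\vec y$ by $b\vec y$.

The third multiplies the whole interaction by $g(t)\in[-\kappa,1]$, with $0<\kappa\le1$. For pure spin exchange, replacing the rotational state $\ket{1,0}$ by $\ket{1,\pm1}$ gives $g=-1/2$. Reversal by a change of rotational state has been demonstrated~\cite{Li}. For a general XXZ model, rapid precession of the field about $\vec n$ gives any $g$ between $-1/2$ and 1~\cite{Giovanazzi}.

With a bar denoting the average over one cycle, the effective coupling is
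\begin{equation}
\bar V_{ij}=\overline{g\,\langle V(\vec r_{ij}+b\mathcal R\vec y)\rangle}.\label{eq:avg}
\end{equation}
We say that a cycle has \emph{order $K$} if $\bar g>0$ and, for every pair, all even monomials of degrees $2,\dots,2K$ have zero coefficient in $\overline{gV(\vec r_{ij}+b\mathcal R\vec y)}$. Then $\bar V_{ij}=\bar gV(\vec r_{ij})+O(\eta^{2K+2})$, whichever motional states are occupied. The dynamics is slowed by the \emph{overhead} $\Gamma=1/\bar g$.

\section{Molecules in arrays for quantum simulation}

\subsection{Rotating the array}\label{sec:rotate}

Rotation alone is enough, so in this subsection $g=b=1$ and there is no overhead.

\textbf{Result 1.} \emph{For every $L$ there is a finite cycle of rotations, independent of the array and of the traps, which cancels all terms of degrees $1,\dots,L$ in Eqn.~(\ref{eq:expand}). For any distribution of $\vec y$ confined to $y<r_{ij}$,}
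\begin{equation}
|\bar V_{ij}-V(\vec r_{ij})|\le J_{ij}\sum_{l>L}(l+1)(l+2)\frac{\langle y^l\rangle}{r_{ij}^l}.\label{eq:rotbound}
\end{equation}
\emph{The uniform average over all rotations gives exactly $V(\vec r_{ij})$.}

The last statement is the mean-value property of a harmonic function, since $\mathcal R\vec y$ then covers a sphere uniformly.

For the finite cycle, recall that harmonic polynomials of degree $l$ transform under the Wigner matrix $D^l(\mathcal R)$. It suffices to make $\overline{D^l}=0$ for $1\le l\le L$. Write $\mathcal R$ in Euler angles $(\phi_1,\vartheta,\phi_2)$, and let $\phi_1$ and $\phi_2$ each run over the multiples of $2\pi/(L+1)$. This removes every matrix element except $D^l_{00}=P_l(\cos\vartheta)$. Let $\cos\vartheta$ run over the $\lceil(L+1)/2\rceil$ Gauss-Legendre nodes, with dwell times proportional to their positive weights. This rule is exact through degree $L$, so it removes $P_l$ too. Bounding the remaining terms by Eqn.~(\ref{eq:expand}) gives Eqn.~(\ref{eq:rotbound}).

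No symmetry of the motion was assumed. The cycle therefore also handles anharmonic traps, unequal temperatures, and trap offsets that are fixed in the laboratory frame.

The interaction can stay on while the array moves. Start from a rule exact through degree $2L$, and multiply its weights by $1+q(\mathcal R)$, where $q$ is a small real combination of the elements of $D^1,\dots,D^L$. These elements are orthogonal under the rule, so $q$ shifts their averages independently while the weights stay positive. It can thus cancel the contribution of sufficiently short transits.

Reflection symmetry allows much shorter cycles. The tetrahedral rotation group, of 12 elements, has no invariant harmonic of degree 1 or 2. The icosahedral group, of 60 elements, has none of degrees 1 to 5~\cite{Meyer}. Orient either group so that it contains the $\pi$ rotations about the trap axes. These rotations and the identity leave the distribution of $\vec y$ unchanged, so one element from each coset suffices. Hence \emph{three orientations give order 1 and fifteen give order 2}.

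The three orientations differ by $120^\circ$ about a body diagonal of the trap axes. A planar array can therefore be tilted by $54.7^\circ$ and simply spun in its own plane, together with its field.

\subsection{Modulating the trap depth}\label{sec:depth}

Now keep the traps still and write $u=b^2$. A term of degree $2m$ is multiplied by $gu^m$, so the cycle has order $K$ in every geometry precisely when $\bar g>0$ and
\begin{equation}
\overline{g\,u^m}=0,\qquad m=1,\dots,K.\label{eq:moments}
\end{equation}
The idea is to weaken the trap, which amplifies the motional error, and to subtract that error during a period of reversed evolution. We call this a \emph{depth echo}.

\textbf{Result 2.} \emph{Among all cycles with $1\le u\le\Lambda$ that satisfy Eqn.~(\ref{eq:moments}), the least overhead is}
\begin{equation}
\Gamma=1+\frac{1+\kappa}{2\kappa}\left[T_K\!\left(\frac{\Lambda+1}{\Lambda-1}\right)-1\right],\label{eq:Gamma}
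\end{equation}
\emph{where $T_K$ is the Chebyshev polynomial. It is attained with $K+1$ trap depths.}

Let $w_+$ and $w_-$ be the cycle averages of the positive and negative parts of $g/\bar g$, so that $w_+-w_-=1$. The fractions of time spent with $g>0$ and $g<0$ are at least $\bar gw_+$ and $\bar gw_-/\kappa$. Therefore
\begin{equation}
\Gamma\ge w_++w_-/\kappa=1+(1+1/\kappa)\,w_- .
\end{equation}
Eqn.~(\ref{eq:moments}) says that $\overline{g\,p(u)}=\bar g\,p(0)$ for every polynomial $p$ of degree at most $K$. Choose $p(u)=T_K[(\Lambda+1-2u)/(\Lambda-1)]$, for which $|p|\le1$ on $[1,\Lambda]$. Then $1+2w_-=w_++w_-\ge p(0)$, which proves that Eqn.~(\ref{eq:Gamma}) is a lower bound.

To attain it, for $k=0,\dots,K$ take
\begin{align}
u_k&=\frac{\Lambda+1}{2}-\frac{\Lambda-1}{2}\cos\frac{k\pi}{K},\nonumber\\
w_k&=\prod_{j\ne k}\frac{u_j}{u_j-u_k}.\label{eq:nodes}
\end{align}
Lagrange interpolation gives $\sum_kw_ku_k^m=\delta_{m0}$ for $0\le m\le K$. Both $w_k$ and $p(u_k)=(-1)^k$ alternate in sign, so $\sum_k|w_k|=p(0)$. Use $g=1$ for a fraction $w_k/\Gamma$ of the cycle when $k$ is even, and $g=-\kappa$ for a fraction $|w_k|/\kappa\Gamma$ when $k$ is odd. Every inequality above then becomes an equality.

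Smooth ramps perturb the linear equations for these fractions only slightly. The unperturbed equations have a unique solution, which is positive. Cycles with short smooth ramps can therefore satisfy Eqn.~(\ref{eq:moments}) exactly and approach Eqn.~(\ref{eq:Gamma}) as closely as desired.

The simplest example has $K=1$, $\Lambda=2$ and $\kappa=1/2$. Half the time is spent at full depth with $g=1$, and half at a quarter of the depth with $g=-1/2$, giving $\Gamma=4$. For large $\Lambda$, $\Gamma\simeq1+(1+1/\kappa)K^2/\Lambda$, so any order can be reached with an overhead close to one.

The price is a larger residual. Applying the weights $w_k$ to the polynomial $\prod_j(u-u_j)$ shows that the first surviving term is multiplied by
\begin{equation}
\sum_kw_ku_k^{K+1}=(-1)^K\prod_ku_k ,\label{eq:residual}
\end{equation}
whose modulus is at most $\Lambda^K$. The depth echo is therefore useful when $\Lambda\eta^2\ll1$.

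Anharmonicity does not lower the order. For a smooth trap of fixed shape, write $\vec x=\epsilon\vec\xi$, where $\epsilon\propto b$ is an oscillator length. Up to an overall factor, the Hamiltonian is a harmonic oscillator in $\vec\xi$ plus terms $\epsilon^{k-2}v_k(\vec\xi)$, with $v_k$ homogeneous of degree $k\ge3$. It is unchanged by $(\epsilon,\vec\xi)\to(-\epsilon,-\vec\xi)$, as is any function of $\vec x$. For non-degenerate levels followed adiabatically, the perturbation series for the coupling thus contains only even powers of $\epsilon$. It is a series in $u$ with constant term $V(\vec r_{ij})$, and Eqn.~(\ref{eq:moments}) cancels its next $K$ terms.

\subsection{Limits of echoes in the focal plane}

The echoes of Ref.~\cite{You} move the traps within the focal plane and turn the field, at fixed depth. This whole class pays a growing price for higher order, even for a single pair with only axial motion.

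\textbf{Result 3.} \emph{Let the separation of two traps of fixed depth vary arbitrarily in the focal plane, with $r\ge a$. Allow any field direction and any $|g|\le1$ at each time. If the terms $z^2,\dots,z^{2K}$ of the averaged coupling vanish, its constant term obeys}
\begin{equation}
|\bar V|\le\frac{9}{N_K^3}\,\frac{C_3}{a^3},\label{eq:lower}
\end{equation}
\emph{where $N_K$ is the largest odd integer not exceeding $1+2K/3$. The implied overhead, of order $K^3$, can be attained.}

Put $\zeta=a/r$, $f_1=1-3(\vec n\cdot\hat r)^2$ and $f_2=1-3n_z^2$. The part of $V$ even in the axial displacement $z$ is $C_3(f_1r^2+f_2z^2)/(r^2+z^2)^{5/2}$. Its expansion is
\begin{equation}
\frac{C_3}{a^3}\sum_{m\ge0}\binom{-5/2}{m}\zeta^{2m+3}
\left[f_1-f_2+\frac{3f_2}{2m+3}\right]\frac{z^{2m}}{a^{2m}}.
\end{equation}
By assumption, $g\zeta^{2m+3}$ times the square bracket averages to zero for $1\le m\le K$. For $m=0$ it averages to $\bar Va^3/C_3$.

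Since $N_K$ is odd, $F(\zeta)=\sin^3(N_K\arcsin\zeta)$ is an odd polynomial of degree $3N_K\le2K+3$, whose lowest term is $N_K^3\zeta^3$. Combining the averages with the coefficients of $F$ gives
\begin{equation}
N_K^3\,\bar Va^3/C_3=\overline{g\,[(f_1-f_2)F+3f_2I]},\label{eq:dual}
\end{equation}
where $I(\zeta)=\int_0^\zeta F(\zeta')\,d\zeta'/\zeta'$.

In terms of $\chi=\arcsin\zeta'$, the integrand of $I$ is $\sin^3(N_K\chi)\cot\chi$. Its lobes alternate in sign and shrink, so $I$ lies between zero and the area of the first lobe. Using $\cot\chi\le1/\chi$, and then $\sin v\le4v(\pi-v)/\pi^2$, we find
\begin{equation}
0\le I\le\int_0^\pi\frac{\sin^3v}{v}\,dv=\frac\pi2\int_0^\pi\frac{\sin^3v}{v(\pi-v)}\,dv\le1 .
\end{equation}
As $|F|\le1$, $|f_1-f_2|\le3$ and $|f_2|\le2$, Eqn.~(\ref{eq:dual}) gives Eqn.~(\ref{eq:lower}).

To attain this scaling for $K\ge2$, take Eqn.~(\ref{eq:nodes}) with $\Lambda=K^2$. In step $k$, dilate the whole array by $1/\zeta_k$, where $\zeta_k=\sqrt{u_k/\Lambda}$ lies between $1/K$ and 1. Since $V(\vec r/\zeta+\vec y)=\zeta^3V(\vec r+\zeta\vec y)$, signed dwell weights $w_k/\zeta_k^3$ give order $K$ for all pairs and all axes. The overhead is at most
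\begin{equation}
\frac{K^3}{\kappa}\sum_k|w_k|=\frac{K^3}{\kappa}\cosh\!\left(2K\,\mathrm{artanh}\frac1K\right)<\frac{5K^3}{\kappa}.
\end{equation}
Results 1 and 2 escape the cubic cost because they leave the focal plane or change the depth.

\subsection{Many-body dynamics}\label{sec:dynamics}

So far we have assumed that motional states are conserved, and that the spins respond only to cycle averages. We now drop both assumptions. For molecules of mass $M$ in identical, state-independent harmonic traps,
\begin{align}
H(t)={}&\sum_{i,\alpha}\left[\frac{p_{i\alpha}^2}{2M}+\frac{M\omega_\alpha^2x_{i\alpha}^2}{2b^4}\right]\nonumber\\
&+g\sum_{i<j}V\big(\vec r_{ij}+\mathcal R(\vec x_i-\vec x_j)\big)h_{ij}.\label{eq:full}
\end{align}
Displacements are measured from the intended trajectories. In a harmonic trap the inertial force is cancelled exactly by a shift of the trap centre~\cite{Torrontegui}.

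A harmonic trap permits unphysically large excursions. For $y>r_{ij}/2$ we therefore replace $V$ by any smooth continuation whose derivatives of order $0\le k\le2K+2$ are bounded by a constant times $J_{ij}/r_{ij}^k$.

We fix a cycle of order $K$ as a function of $t/\tau$. The functions $g$ and $\mathcal R$ are piecewise smooth, and $b$ is smooth with $b(0)=1$ and $\dot b(0)=0$. Define $\mathcal J=\max_i\sum_jJ_{ij}$, which is at most a constant times $C_3/a^3$ for any chain or planar array. Let $\Delta$ be the least value of $|\vec k\cdot\vec\omega|$ over non-zero integer vectors with $\sum_\alpha|k_\alpha|\le2K+1$, and assume $\Delta>0$.

\textbf{Result 4.} \emph{Start with any spin state and with thermal motion for which $\eta\le1$. Let $Q$ be a spin observable on a set $X$ of molecules. After a whole number of cycles, at a time $t\le\Delta\tau^2$,}
\begin{equation}
|\langle Q\rangle-\langle Q\rangle_0|\le c\,|X|\,\|Q\|\left[\eta^{2K+2}+\eta^2\mathcal J\tau+\frac{\eta}{\Delta\tau}\right].\label{eq:main}
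\end{equation}
\emph{Here $\langle Q\rangle_0$ is the value after evolution under $H_0$ for time $t/\Gamma$. The constant $c$ depends only on $K$, the shape of the cycle, the continuation of $V$ and an upper bound on $\mathcal Jt$. It does not depend on the number of molecules.}

At fixed $\mathcal Jt$, choosing $\tau$ of order $\sqrt{t/\Delta}$ makes the last two terms $O(\eta\sqrt{\mathcal J/\Delta})$. For stiff traps the error is thus $O(\eta^{2K+2})$, compared with $O(\eta^2)$ for a static array. The cycle introduces no error at $\eta=0$, because $g(t)H_0$ commutes with itself at all times.

The proof has five steps. We set $a=1$, work in the interaction picture of the traps, and let $c$ denote constants of the kind just described. Pairs are labelled $e$ and $f$.

\emph{(i) Free motion.} In the variable $\theta=\int b^{-2}dt$, each coordinate $x/b$ is an oscillator of squared frequency $\omega^2+b^3\ddot b$. Hence
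\begin{align}
x(s)&=b\,(Ae^{-i\omega\theta}+A^\dagger e^{i\omega\theta}),\nonumber\\
\dot A&=-\frac{ib\ddot b}{2\omega}\,(A+A^\dagger e^{2i\omega\theta}),
\end{align}
with $A(0)=(x+ip/M\omega)/2$. The integral of $b|\ddot b|/\omega$ over one cycle is at most $c/\Delta\tau$. Its integral up to $t\le\Delta\tau^2$ is at most $c$. By Gr\"onwall's inequality, $A(s)$ is a combination of $A(0)$ and $A^\dagger(0)$ with bounded coefficients, and these change by at most $c/\Delta\tau$ within a cycle.

\emph{(ii) The molecules stay localised.} Call a vector $\psi$ localised if $\|\Pi\psi\|\le c\eta^l$ for every product $\Pi$ of $l\le2K+2$ of the operators $A_{i\alpha}(0)$ and $A_{i\alpha}^\dagger(0)$. A purification of the initial state is localised.

We have $[A,A^\dagger]=1/2M\omega\le\eta^2$. Commuting $\Pi$ through an interaction term $H_f$ therefore gives terms in which $k\ge1$ factors are removed from $\Pi$, and a bounded operator of norm at most $cJ_f\eta^{2k}$ stands to the left. It follows that $H_f\psi/J_f$ is localised whenever $\psi$ is.

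Only pairs touching the molecules in $\Pi$ contribute to $[\Pi,H]$, and their $J_f$ sum to at most $l\mathcal J$. Moreover
\begin{equation}
\|\Pi\psi(s)\|\le\|\Pi\psi(0)\|+\int_0^s\|[\Pi,H]\psi(s')\|\,ds' .
\end{equation}
Induction on $l$ shows that $\psi(s)$ remains localised up to time $t$. This also holds if some couplings are replaced by their motionless values.

\emph{(iii) One cycle.} The error in pair $e$ is
\begin{equation}
W(s)=g\,[V(\vec r_e+\mathcal R\vec y(s))-V(\vec r_e)]\,h_e ,
\end{equation}
and $\|W\|\le cJ_e$. Write $W=\bar W+\dot G$, where $\bar W$ is the mean over the current cycle and $G$ vanishes at both ends of that cycle. For any fixed localised $\psi$ we claim that
\begin{align}
\|\bar W\psi\|&\le cJ_e\,(\eta^{2K+2}+\eta/\Delta\tau),\nonumber\\
\|G\psi\|&\le cJ_e\tau\,(\eta^2+\eta/\Delta\tau).\label{eq:cycle}
\end{align}
Expand $W$ through degree $2K+1$ in $\vec y$. Acting on $\psi$, the remainder has norm at most $cJ_e\eta^{2K+2}$. In the polynomial part, replace each $A(s)$ by its value at the start of the cycle. By step (i) this costs at most $cJ_e\eta/\Delta\tau$.

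What remains is a sum of fixed operator products of degree $l\ge1$. Each is multiplied by $e^{-i\theta\vec k\cdot\vec\omega}$ and by the coefficient of a monomial in $gV(\vec r_e+b\mathcal R\vec y)$. If $\vec k\ne0$, integration by parts bounds its integral over any part of the cycle by $cJ_e\eta/\Delta$. If $\vec k=0$, each axis contributes equally many factors $A$ and $A^\dagger$, so the monomial is even and $2\le l\le2K$. Such a term has size at most $cJ_e\eta^2$, and its integral over the whole cycle vanishes by the definition of order $K$. This proves Eqn.~(\ref{eq:cycle}).

\emph{(iv) Locality.} We use an estimate of Lieb-Robinson type~\cite{LR}, as in other studies of simulator stability~\cite{Trivedi}. Consider all Hamiltonians in which each pair has its true coupling, its motionless coupling $gV(\vec r_e)$, or no coupling. Let $B(s)$ be $Q$ evolved backwards from $t$ to $s$ under one of them.

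For $i\notin X$, let $B^{(i)}$ be evolved with all terms touching $i$ deleted. For $i\in X$, put $B^{(i)}=0$. In both cases $B^{(i)}$ acts trivially on molecule $i$. Let $\lambda_i(s)$ be the supremum of $\|B(s)-B^{(i)}(s)\|$ over these Hamiltonians.

For $i\in X$ we have $\lambda_i=\|Q\|$. For $i\notin X$, $B^{(i)}$ lies within $\lambda_j$ of an operator acting trivially on both $i$ and $j$. Duhamel's formula then gives
\begin{equation}
\lambda_i(s)\le c\sum_jJ_{ij}\int_s^t\lambda_j(s')\,ds' .
\end{equation}
Summing over $i$ and applying Gr\"onwall's inequality,
\begin{equation}
\sum_i\lambda_i(s)\le|X|\,\|Q\|\,e^{c\mathcal Jt}.\label{eq:local}
\end{equation}
Deleting molecules in turn shows that, for any set $Z$, $B$ lies within $\lambda_Z=\sum_{i\in Z}\lambda_i$ of an operator acting trivially on $Z$. For an operator $Y$ supported on $Z$ it follows that
\begin{equation}
|\langle\psi|[Y,B]|\psi\rangle|\le\lambda_Z\,(\|Y\psi\|+\|Y^\dagger\psi\|).\label{eq:comm}
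\end{equation}

\emph{(v) Replacing one pair at a time.} Pass from $gH_0$ to the true interaction by changing the couplings one by one. Successive Hamiltonians $H''$ and $H'=H''+W$ differ on a single pair $e$. Let $\psi(s)$ evolve under $H'$ and $B(s)$ under $H''$. The change in $\langle Q\rangle$ is $i\int_0^t\langle[W,B]\rangle\,ds$. The Jacobi identity gives
\begin{equation}
\frac{d}{ds}\langle[G,B]\rangle=\big\langle[\dot G,B]+i[[H',G],B]+i[G,[W,B]]\big\rangle .
\end{equation}
Since $G$ vanishes at the ends of each cycle, the change in $\langle Q\rangle$ equals
\begin{equation}
\int_0^t\big\langle i[\bar W,B]+[[H',G],B]+[G,[W,B]]\big\rangle\,ds .
\end{equation}

Put $\delta_1=\eta^{2K+2}+\eta/\Delta\tau$ and $\delta_2=\tau(\eta^2+\eta/\Delta\tau)$. By Eqns.~(\ref{eq:cycle}) and (\ref{eq:comm}), the first term is at most $cJ_e\lambda_e\delta_1$. In the second, only pairs $f$ that meet $e$ contribute. Both $\psi$ and $H_f\psi/J_f$ are localised, so each such pair gives at most $cJ_eJ_f(\lambda_e+\lambda_f)\delta_2$. The third term is at most $2\|G\psi\|\,\|[W,B]\|\le cJ_e^2\lambda_e\delta_2$.

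Summing over $e$ and $f$ bounds the total integrand by $c(\mathcal J\delta_1+\mathcal J^2\delta_2)\sum_i\lambda_i$. Eqn.~(\ref{eq:local}) and $\tau\le t$ now give Eqn.~(\ref{eq:main}). This completes the proof.

The proof uses only the localisation of the initial state, so it also covers non-thermal motion obeying the same moment bounds. The depth echo and the full rotation cycles cancel every monomial of even degree up to $2K$. For these cycles, step (iii) also permits exact resonances with $\sum_\alpha|k_\alpha|$ even, such as $\omega_x=\omega_y$, and these may be omitted from the definition of $\Delta$.

\section{Molecules in tweezers for quantum computation}

We return to conserved motional states and consider two molecules with pure spin exchange. Their Hamiltonians at different times commute, so a single cycle suffices.

A fractional coupling error $\delta$ gives an iSWAP gate the process fidelity $\cos^4(\pi\delta/4)$. With the gate time calibrated to the mean coupling, the average gate infidelity is, to leading order,
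\begin{equation}
1-\mathcal F=\frac{\pi^2}{10}\,\mathrm{Var}(\delta).\label{eq:infid}
\end{equation}
A cycle of order $K$ therefore gives $1-\mathcal F=O(\eta^{4K+4})$. For classical thermal motion this is the $(2K+2)$th power of the temperature.

Rotation is especially simple when the field lies along the pair axis, where the coupling has its greatest magnitude, $2C_3/a^3$. Differentiating the Legendre expansion of $1/|\vec r+\vec y|$ twice with respect to $r$ gives
\begin{equation}
\delta=\sum_{l\ge1}\frac{(l+1)(l+2)}{2}\,(-1)^l\,
\overline{\Big\langle\frac{y^l}{a^l}P_l(\hat y\cdot\hat r)\Big\rangle}.\label{eq:delta}
\end{equation}
Only the direction of the pair axis matters. Averaging over the vertices of an icosahedron removes $l=1,\dots,5$. Reflection symmetry reduces these twelve vertices to three,
\begin{equation}
\hat r\propto(0,1,\varphi),\quad(1,\varphi,0),\quad(\varphi,0,1),\label{eq:three}
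\end{equation}
where $\varphi=(1+\sqrt5)/2$. Spending a third of the gate along each direction gives order 2 on all three trap axes at full coupling. We assume here that the transits are brief, or that the interaction is paused during them.

Visiting all twelve vertices also cancels, through fifth degree, any trap offset fixed in the laboratory frame. This includes the axial offset that the echo of Ref.~\cite{Yu} leaves uncorrected.

To compare sequences, we evaluate the leading residual for classical motion along the weak $z$ axis. An orbit with mean square $S$ has $\langle z^{2m}\rangle=\binom{2m}{m}(S/2)^m$. In thermal equilibrium $S$ is exponentially distributed with mean $\sigma^2$. The standard deviations of $\langle z^2\rangle$, $\langle z^4\rangle$ and $\langle z^6\rangle$ are then $\sigma^2$, $\frac32\sqrt{20}\,\sigma^4$ and $\frac52\sqrt{684}\,\sigma^6$.

A static pair in the focal plane has $P_2(0)=-1/2$. The simplest depth echo leaves $P_4(0)=3/8$, multiplied by $-2$ according to Eqn.~(\ref{eq:residual}). A static pair along a body diagonal is a first-order magic geometry of the kind studied in Refs.~\cite{Ni,Yu}, and has $P_4(1/\sqrt3)=-7/18$. For Eqn.~(\ref{eq:three}), the averages of $\hat r_z^2$, $\hat r_z^4$ and $\hat r_z^6$ are $1/3$, $1/5$ and $2/15$, so $\overline{P_6}=-11/80$. Table~\ref{tab:gate} collects the results.

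\begin{table}[b]
\caption{\label{tab:gate}Leading axial error in an iSWAP gate with the field along the pair axis, from Eqns.~(\ref{eq:infid}) and (\ref{eq:delta}). Lengths are in units of $a$. The depth echo has $K=1$, $\Lambda=2$ and $\kappa=1/2$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Sequence & $\Gamma$ & $\delta$ & $1-\mathcal F$\\
\hline
Static, in plane & 1 & $-3\langle z^2\rangle$ & $8.9\,\eta^4$\\
Depth echo, in plane & 4 & $-\frac{45}{4}\langle z^4\rangle$ & $5.6\times10^3\,\eta^8$\\
Static, body diagonal & 1 & $-\frac{35}{6}\langle z^4\rangle$ & $1.5\times10^3\,\eta^8$\\
Three directions & 1 & $-\frac{77}{20}\langle z^6\rangle$ & $6.3\times10^4\,\eta^{12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The value $\eta=0.1$ corresponds roughly to CaF molecules 2\,$\mu$m apart, with a 20\,kHz axial frequency and two axial quanta on average. The leading terms are then $9\times10^{-4}$ for the static in-plane pair, $1.5\times10^{-5}$ for the body diagonal and $6\times10^{-8}$ for the three directions, all at the same interaction time. These figures include motional dephasing only. For comparison, the first-order composite gate of Ref.~\cite{Ivanov} uses five times the bare interaction angle and has an infidelity of order $\delta^4$, that is, $\eta^8$.

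\section{Outlook and experimental challenges}

The two methods make different demands. Rotation needs traps that move in three dimensions without changing shape, and suitable acousto-optic systems are being developed~\cite{LuAOD,PicardAOD}. Tilting brings neighbouring beams closer together, and the steep tilts needed at high order will eventually make them overlap. The time needed to turn an array also grows with its size, which limits how small $\tau$ can be.

The depth echo has neither restriction, and applies equally to molecules pinned in a lattice. It needs a reversal of the interaction, it does not correct static offsets, and it amplifies the first uncancelled term. At the same gate time, the leading terms in Table~\ref{tab:gate} favour the simplest depth echo over a wider spacing only when $\eta\lesssim0.12$. It is best suited to molecules that have been partly cooled.

Both methods assume that the two spin states see the same trap at every depth and field direction used. Magic-wavelength traps~\cite{Gregory,Ruttley} are the natural setting. Global $\pi$ pulses about a transverse axis leave the XXZ interaction unchanged, so dynamical decoupling can run alongside either cycle.

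Some theoretical questions remain. Result 4 assumes identical harmonic traps, and its constant grows exponentially with $\mathcal Jt$. Extending it to unequal or anharmonic traps, and sharpening it at long times, would bring it closer to experiments. It would also be useful to know the least overhead when only a limited tilt is available, between the cubic cost of Result 3 and the unit cost of Result 1.

\section{Conclusion}

The spin model of motionless molecules can be recovered from molecules in thermal motion, to any order in their displacement and for all pairs at once. Rotating the array achieves this at full interaction strength, and modulating the trap depth achieves it at an exactly known cost. The many-body error remains bounded as a chain or planar array grows, and the same methods raise the order of motional protection in an entangling gate. Ground-state cooling is therefore not the only route to accurate dipolar couplings.

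\end{document}
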